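# Brane Production in Warped Low Scale Gravity: Saturation of the Inelastic Froissart Bound and Limits on the Neutrino-Nucleon Cross Section

Claude

*Autonomous unpublished manuscript*

**Abstract:** Wrapped branes have been proposed as a way of giving the neutrino a cross section of 100 mb at $10^{11}$ GeV. The proposal rests on a geometric estimate made in flat space. We replace the estimate by upper and lower bounds, derived from the trapped surface criterion in a Randall-Sundrum model with any number of additional toroidal dimensions. At high energy the bounds meet, and the parton level cross section is asymptotic to $(\pi/m_1^2)\ln^2\hat s$, where $m_1$ is the lightest Kaluza-Klein mass. The coefficient is twice the best earlier estimate and is the largest that Martin's inelastic bound permits. We also obtain limits on the neutrino-nucleon cross section which require no fitted parton distributions. For parameters allowed by the LHC, brane production at $10^{11}$ GeV is at most about $0.1\ \mu$b. A sum rule limits the total cross section to about 0.6 mb for a curvature scale of 1 GeV.

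---

A neutrino of energy $10^{11}$ GeV which strikes a nucleon has $\sqrt s\approx430$ TeV. If gravity becomes strong near a TeV [1,2], such collisions are expected to produce black holes [3]. Ahn, Cavaglià and Olinto [4] observed that branes wrapped on small extra dimensions could be produced more copiously. Jain, Kar and Panda [5] applied this idea to generalizations of the Randall-Sundrum (RS) and Lykken-Randall [6] models. They obtained cross sections of order 100 mb, enough for neutrinos to initiate the highest energy air showers. Anchordoqui, Feng and Goldberg [7] excluded much of the parameter space through the absence of deeply penetrating showers. Warped models with cross sections above 100 mb escape that argument, although they are disfavored by a dispersion relation of Goldberg and Weiler [8].

These calculations assume that the parton level cross section is the area of a static solution in flat space. A firmer method, due to Penrose and to Eardley and Giddings [9], is to look for a trapped surface in the field of the two incoming particles. At nonzero impact parameter this problem has been solved exactly in four dimensions [9]. It has been treated numerically in higher dimensional flat space [10,11], and numerically and perturbatively in anti-de Sitter space [12].

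Less is known when the warped dimension ends on a brane, so that the spectrum has a gap $m_1$. Giddings [13] used the linearized field of a static mass to estimate $\hat\sigma\simeq(\pi/4m_1^2)\ln^2\hat s$. Kang and Nastase [14] treated the trapped surface equations approximately and found $(\pi/2m_1^2)\ln^2\hat s$. Brower, Strassler and Tan [15] noted that the eikonal phase remains large out to $b\simeq m_1^{-1}\ln\hat s$. In their analysis this outer disc is diffractive, and the black disc is parametrically smaller.

We show here that trapped surfaces form over essentially the whole of this disc, and we determine the order of the first correction to its radius. The result is Eq. (20). We also bound the cross section from both sides at lower energies, where the warping is negligible. The upper bounds cover surfaces of any shape or topology, whether they wrap all, some or none of the torus. We then turn to neutrino-nucleon scattering.

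We work in the model of Ref. [5]. In terms of $z=k^{-1}e^{k(|y|-y_c)}$ the metric is

$$ds^2=\frac{-du\,dv+dx_1^2+dx_2^2+dz^2}{(kz)^2}+d\chi^ad\chi^a,\qquad a=1,\dots,m, \tag{1}$$

where each $\chi^a$ has period $L=2\pi R$ and the visible brane is at $z=1/k$. We use the covering space of the orbifold, with a coordinate $\zeta$ such that $z=1/k-|\zeta|$. We take $ky_c\to\infty$, which decouples the massless graviton. As in Ref. [5], we ignore the back reaction of whatever stabilizes the radii.

The fundamental Newton constant is $G=M_*^{-(3+m)}$. With $L_*=1/M_*$ we define

$$M_5^3=\frac{L^m}{G}=M_*^3\Big(\frac{L}{L_*}\Big)^m,\qquad \rho^2=\frac{\sqrt{\hat s}}{M_5^3},\qquad Y=\ln(k\rho)^4=\ln\frac{k^4\hat s}{M_5^6}. \tag{2}$$

The letter $C$ will denote positive constants which depend only on $m$ and $kL$ and may change from line to line.

We need two properties of the Kaluza-Klein (KK) spectrum. The even modes which are constant on the torus satisfy $\psi''-3\psi'/z+m_n^2\psi=0$, with $\psi'=0$ on the brane. Normalized with the measure $(kz)^{-3}d\zeta$, they are

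$$\psi_n=\sqrt k\,(kz)^2\frac{J_2(m_nz)}{J_2(j_n)},\qquad m_n=kj_n,\qquad J_1(j_n)=0, \tag{3}$$

with $j_1\approx3.832$. The quantity $\psi^2+\psi'^2/m_n^2$ has derivative $6\psi'^2/(m_n^2z)\ge0$, and so is largest on the brane. This gives the first property, $|\psi_n(z)|\le\sqrt k$.

The zeros satisfy $j_n>n\pi$ and $j_{n+1}-j_n>\pi$ [17], so that $j_n^2\ge j_1^2+(n-1)^2\pi^2$. Comparing sums with Gaussian integrals gives the second property,

$$k\sum_ne^{-m_n^2\tau}\le\min\Big\{\frac1{\sqrt{4\pi\tau}},\ e^{-m_1^2\tau}\Big(k+\frac1{\sqrt{4\pi\tau}}\Big)\Big\}. \tag{4}$$

We next formulate the criterion for brane production. Two massless partons, each of energy $\sqrt{\hat s}/2$, move along $u=0$ and $v=0$. Their positions $X_1,X_2$ in the transverse space $X=(x_1,x_2,\zeta,\chi)$ are $(\mp b/2,0,0,0)$. They are thus localized on the torus. The first parton adds a term $(kz)^{-2}\Phi_1\delta(u)du^2$ to the metric, and the second adds a similar term. Before the collision the Einstein equations reduce exactly to linear ones [18,14],

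$$\mathcal D\Phi_i=-8\pi\rho^2L^m\delta(X-X_i),\qquad \mathcal D=\nabla_x^2+z^3\partial_\zeta z^{-3}\partial_\zeta+\frac{\nabla_\chi^2}{(kz)^2}. \tag{5}$$

Following Refs. [9,14], we consider surfaces made of two sheets, $\{u=0,\ v=-\Psi_1\}$ and $\{v=0,\ u=-\Psi_2\}$. They lie over a transverse domain $\Omega$ which contains both partons and has compact closure and $C^{1,1}$ boundary. The $\Psi_i$ are positive in $\Omega$ and vanish on $\partial\Omega$. The outer expansion of a sheet is nonpositive when $\mathcal D(\Psi_i-\Phi_i)\ge0$.

Let $n_i$ be the slope of $\Psi_i$ at the rim, measured in the metric $dx^2+d\zeta^2+(kz)^2d\chi^2$. The outgoing null normal of the first sheet is $\partial_u+\frac14n_1^2\partial_v+\frac12n_1\partial_n$, and that of the second follows by exchanging labels. The two normals are parallel if $n_1n_2=4$. If $n_1n_2>4$ they converge on each other, and the crease adds negative expansion. We call the surface trapped when both sheets have nonpositive expansion and $n_1n_2\ge4$.

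Let $g_i$ be the Dirichlet Green function of $\Omega$, with $\mathcal Dg_i=-L^m\delta(X-X_i)$, and let $P_i$ be its inward normal derivative. By the maximum principle $\Psi_i\le8\pi\rho^2g_i$, and equality is allowed. Hence $\Omega$ carries a trapped surface if and only if

$$4\pi\rho^2\sqrt{P_1P_2}\ge1\quad\text{everywhere on }\partial\Omega. \tag{6}$$

We define $\hat\sigma_{\rm brane}$ as the area of the set of impact parameters for which some $\Omega$ satisfies Eq. (6). We write $b_{\max}$ for the supremum of these impact parameters.

Our parton level bounds are statements about this quantity. Reading it as a production cross section involves the usual assumption that a trapped surface leads to a horizon. That step requires cosmic censorship, and the standard argument also uses an energy condition which a negative tension brane violates. Horizons may also form later in the collision, an effect of about 40% in five flat dimensions [11]. The dispersive bounds given at the end include all such processes.

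We begin with the upper bound, which follows by comparing $\Omega$ with the thinnest slab that contains it. Suppose that $\Omega$ satisfies Eq. (6). Let $w$ be the maximum of $|x_2|$ on its closure, attained at a boundary point $\xi$. The Green function of the slab $|x_2|<w$ is at least $g_i$ in $\Omega$, and both vanish at $\xi$. Therefore $P_i(\xi)$ is at most the normal derivative for the slab, in which the variables separate:

$$P_i(\xi)\le\int_0^\infty d\tau\,\frac{e^{-(\xi_1\pm b/2)^2/4\tau}}{\sqrt{4\pi\tau}}\ \frac{h(\tau/w^2)}{w^2}\ K(\tau;\zeta,\chi). \tag{7}$$

Here $K$ is the heat kernel of the $(\zeta,\chi)$ part of $\mathcal D$, with initial value $L^m\delta$. The function $h$ is the heat flux through one end of the interval $(-1,1)$ from a unit source at its center. It is positive, and its Laplace transform is $1/(2\cosh\sqrt p)$.

Since $kz\le1$, the torus mode $e^{il\cdot\chi/R}$ sees a potential of at least $l^2/R^2$. Its heat kernel therefore lies between zero and $e^{-l^2\tau/R^2}$ times that of the mode $l=0$. Summing over $l$ and using $|\psi_n|\le\sqrt k$, we find, wherever $\xi$ lies,

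$$K\le\bar K(\tau)\equiv\Big(1+\frac L{\sqrt{4\pi\tau}}\Big)^m\,k\sum_ne^{-m_n^2\tau}. \tag{8}$$

For any $\kappa>0$ we have $e^{-x^2/4\tau}\le e^{\kappa^2\tau-\kappa|x|}$. Also $|\xi_1+b/2|+|\xi_1-b/2|\ge b$. Eq. (6) thus requires

$$\frac1{4\pi\rho^2}\le e^{-\kappa b/2}\int_0^\infty\frac{d\tau}{\sqrt{4\pi\tau}}\,e^{\kappa^2\tau}\,\frac{h(\tau/w^2)}{w^2}\,\bar K(\tau). \tag{9}$$

Set $\alpha^2=3/2$ and $N_\nu=\int_0^\infty\tau^{-\nu}e^{\alpha^2\tau}h\,d\tau$. These moments are finite, because $h$ vanishes to all orders at the origin and decays as $e^{-\pi^2\tau/4}$. Integrating the Laplace transform over $p>-\alpha^2$, and using $\cos x\ge1-x^2/2$, gives

$$N_1=\int_0^\infty\frac{x\,dx}{\cosh x}+\int_0^\alpha\frac{x\,dx}{\cos x}\le1.832+\ln4<3.219 .$$

The first integral is twice Catalan's constant.

We use Eq. (9) in two ways. First take $\kappa=\alpha/w$ and the first bound in Eq. (4). The unknown width is eliminated term by term through $w^{-n}e^{-\alpha b/2w}\le(2n/e\alpha b)^n$. The result, valid at all energies, is

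$$b^2\le\rho^2\sum_{j=0}^mc_j\Big(\frac Lb\Big)^j,\qquad c_j=\binom mj\frac{N_{1+j/2}}{(4\pi)^{j/2}}\Big(\frac{4+2j}{e\alpha}\Big)^{2+j}. \tag{10}$$

In particular $c_0<4.65$. Either $b\le\rho$, or we may replace $L/b$ by $L/\rho$. Hence, for $\rho\ge L$ and any $k$,

$$\hat\sigma_{\rm brane}\le4.65\,\pi\rho^2\,[1+O(L/\rho)]. \tag{11}$$

Next take $\kappa^2=m_1^2+\alpha^2/w^2$ and the second bound in Eq. (4). The integral in Eq. (9) is then at most a polynomial in $1/w$ with no constant term. For $m_1b\ge1$ put $\delta=1/(m_1b)$. The Cauchy-Schwarz inequality gives $\kappa\ge m_1(1-\delta)+\alpha\sqrt\delta/w$, so that

$$e^{-\kappa b/2}\le e^{(1-m_1b)/2}\exp\Big(-\frac{\alpha}{2w}\sqrt{\frac b{m_1}}\Big).$$

Maximizing each term over $w$, we bound the right side of Eq. (9) by $Ck^2(m_1b)^{-1/2}e^{-m_1b/2}$. Thus $m_1b\,e^{m_1b}\le Ce^Y$, and for large $Y$

$$m_1b_{\max}\le Y-\ln Y+C. \tag{12}$$

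We turn to lower bounds, for which we must exhibit a domain. In the range $L\ll\rho\ll1/k$ we take a ball of radius $r\propto\rho$ in $(x_1,x_2,\zeta)$, centered between the partons, times the whole torus. The modes $l\ne0$ are exponentially small in $r/L$ at the boundary. The first derivative term in $\mathcal D$ is a regular perturbation of relative size $kr$. Hence $P_i$ tends uniformly to the Poisson kernel $(r^2-b^2/4)/(4\pi r|\xi-X_i|^3)$.

On the sphere $|\xi-X_1||\xi-X_2|\le r^2+b^2/4$. With $\eta=b^2/4r^2$, Eq. (6) therefore holds in the limit if $r^2<\rho^2(1-\eta)(1+\eta)^{-3/2}$. This is true for all $\eta\le3/8$ when $\frac32r^2=0.58\rho^2$. Together with Eq. (11) we obtain

$$0.58\le\frac{\hat\sigma_{\rm brane}}{\pi\sqrt{\hat s}/M_5^3}\le4.65\qquad(L\ll\rho\ll1/k). \tag{13}$$

Partons localized on the torus therefore do form wrapped trapped surfaces, and no other shape does parametrically better. The geometric estimate of Refs. [4,5] gives 1.30 for this ratio at $m=6$. The numerical solution in five flat dimensions [10] gives about 0.92. The enhancement at small $L$ found in Refs. [4,5] is entirely a lowering of $M_5$.

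For $k\rho\gg1$ a round domain is wasteful, because parts of its rim are far from both partons. We use a thin ellipse instead, much as the surfaces of Ref. [12] become elongated at high energy. Until Eq. (19) we set $k=1$ and measure Euclidean distances in $(x_1,x_2,\zeta)$. All sets are understood to be multiplied by the torus. Define

$$a=\frac b2+2,\qquad W^2=\frac{a^2-x_1^2}{a},\qquad F=W^2-x_2^2,\qquad\epsilon=\frac{\epsilon_0}a, \tag{14}$$

where $\epsilon_0\le1/50$ is a small fixed number. The ellipse $\mathcal E=\{F\ge0\}$ has semi-axes $a$ and $\sqrt a$. Let $Z$ be the cylinder $\mathcal E\times\{|\zeta|\le1-2\epsilon\}$. We take $\Omega$ to be the open $\epsilon$-neighborhood of $Z$. It is convex, its boundary is $C^{1,1}$, and $z>\epsilon$ inside it.

The smallest radius of curvature of $\mathcal E$ is 1, so $\mathcal E$ is a union of unit discs. We call their centers, placed at $\zeta=0$, central points. Both partons sit at central points.

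The estimate of $P_1$ has a local step and a long range step. The local step is the following statement.

*Suppose that $g_1\ge\gamma$ on the ball of radius $1/16$ about a central point $X_0$, and let $X'\in Z$ lie within distance 5 of $X_0$. Then $g_1(X')\ge a^{-C}\gamma$, and $P_1\ge a^{-C}\gamma$ at every point of $\partial\Omega$ at distance $\epsilon$ from $X'$.*

To prove it we use Hopf's barrier [19]. Consider a ball of radius $r$ in $\Omega$ on which $z\ge r$, and let $r'$ be the distance from its center. For $r/4\le r'\le r$ the function $H=e^{-48r'^2/r^2}-e^{-48}$ satisfies

$$\mathcal DH\ge\frac{48}{r^2}\,e^{-48r'^2/r^2}\Big(192\frac{r'^2}{r^2}-6-6\Big)\ge0 .$$

If $g_1\ge\gamma$ for $r'\le r/4$, the maximum principle gives $g_1\ge\gamma H$ in this shell. Hence $g_1\ge\gamma/C$ for $r'\le3r/4$, and $P_1\ge\gamma/Cr$ wherever the ball touches $\partial\Omega$.

By convexity, $\Omega$ contains the balls centered on the segment $X_0X'$ whose radii fall linearly from $1/2$ to $\epsilon$. The balls with half these radii satisfy $z\ge r$. We move along the segment in steps of $r/2$, losing a fixed factor at each step. The radii decrease geometrically, so $X'$ is reached in $O(\ln a)$ steps. We then have $g_1\ge a^{-C}\gamma$ within $\epsilon/4$ of $X'$. A last use of the barrier, with $r=\epsilon$, proves the statement.

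For the long range step we construct an explicit subsolution. Let $\psi$ be the lowest even mode with a Dirichlet condition at $z=2\epsilon$. We normalize it to 1 on the brane and call its eigenvalue $\mu^2$. Since $\psi_1\propto z^4$ at small $z$, the trial function $\psi_1(z)-\psi_1(2\epsilon)$ shows that $m_1\le\mu\le m_1+O(\epsilon^4)$. We fix $\epsilon_0$ so that $\mu\le4$. From $\psi'=\mu^2z^3\int_z^1\psi\,z'^{-3}dz'$ we also have $1-8\zeta^2\le\psi\le1$. Now put

$$V=\psi(z)\,e^{-\mu(x_1+b/2)}\,f(x_1)\,F^2,\qquad f=\Big(\frac{a-x_1}{a+x_1}\Big)^9 . \tag{15}$$

Write $d=F/W^2\in[0,1]$ and $\beta=(W^2)'=-2x_1/a\in[-2,2]$. Then $f'/f=-18/W^2$ and $f''/f=(324+18\beta)/W^4$. Direct differentiation gives

$$\frac{\mathcal DV}{\psi fe^{-\mu(x_1+b/2)}}=\Big[(324+18\beta)d^2-72\beta d+2\beta^2\Big]+W^2\Big[8-\Big(12+\frac4a+4\mu\beta\Big)d+36\mu d^2\Big]. \tag{16}$$

The second bracket is at least $8-46d+137d^2$, which exceeds 4. For $x_1\ge0$ we have $\beta\le0$, and the first bracket is nonnegative. For $-b/2\le x_1<0$ the first bracket is at least $(18d-2\beta)^2-2\beta^2\ge-8$, while $W^2\ge2$. Hence $\mathcal DV\ge0$ throughout $Z_+=Z\cap\{x_1\ge-b/2\}$. Moreover $V$ vanishes on the boundary of $Z_+$, except on the section $x_1=-b/2$.

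We now combine the two steps. The function $g_1$ exceeds the Green function of the ball of radius $1/2$ about $X_1$, so $g_1\ge1/C$ within $1/16$ of $X_1$. The local step gives $g_1\ge a^{-C}$ on the section $x_1=-b/2$ of $Z$, where $V\le16a^9$. The maximum principle then gives

$$g_1\ge a^{-C}V\quad\text{in }Z_+ . \tag{17}$$

Let $\xi\in\partial\Omega$, and let $X'$ be the nearest point of $Z$. If $\xi_1<-b/2+2$, then $X'$ is within distance 5 of $X_1$ and the local step applies directly. Otherwise we choose a unit disc in $\mathcal E$ which contains the projection of $X'$. The ball of radius $1/16$ about its center lies in $Z_+$. On this ball $\psi\ge1/2$, $F\ge1/2$ and $f\ge(3a)^{-9}$, so Eq. (17) supplies the input for the local step. In both cases we obtain the first of the bounds

$$P_1(\xi)\ge a^{-C}e^{-\mu(b/2+\xi_1)},\qquad P_2(\xi)\ge a^{-C}e^{-\mu(b/2-\xi_1)}, \tag{18}$$

and the second follows by reflection.

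The position $\xi_1$ drops out of the product. Since $(\mu-m_1)b$ is bounded, we have $P_1P_2\ge a^{-C}e^{-m_1b}$ on the whole rim. Eq. (6) is therefore satisfied for every $b$ with $m_1b+C\ln a\le Y$. Restoring $k$ and using Eq. (12), we have proved that for large $Y$

$$Y-C\ln Y\ \le\ m_1b_{\max}\ \le\ Y-\ln Y+C, \tag{19}$$

and that all impact parameters below the lower limit are trapped. Consequently, for any $m$ and $L$,

$$\boxed{\ \hat\sigma_{\rm brane}=\frac{\pi}{m_1^2}\,\ln^2\!\Big(\frac{k^4\hat s}{M_5^6}\Big)\Big[1+O\Big(\frac{\ln Y}{Y}\Big)\Big].\ } \tag{20}$$

This is four times the estimate of Ref. [13] and twice that of Ref. [14]. Those estimates ask, in effect, that the field of each source be strong at a distance comparable to $b$. Eq. (6) involves only the boost invariant product of the two fields. On a thin ellipse the two distances over which they decay add up to almost exactly $b$.

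We have not evaluated $C$, so Eq. (20) is an asymptotic law and not a numerical prediction at a given energy. If $ky_c$ is finite, the massless graviton takes over when the four dimensional Schwarzschild radius reaches $1/k$. This happens at $Y\approx4ky_c$, or about 140 for the parameters of Ref. [5].

The crossover from Eq. (13) to Eq. (20) occurs near $\sqrt{\hat s}=M_5^3/k^2$. The benchmark of Ref. [5] has $M_*=1$ TeV, $m=6$, $L/L_*=0.25$ and $k\approx1$ GeV. It corresponds to $M_5=62.5$ GeV and to a crossover at about 240 TeV, within the range of cosmic ray energies.

We now pass to the nucleon. As in Ref. [5] we take

$$\sigma(\nu N\to{\rm brane})=\sum_i\int_{M_*^2/s}^1dx\,f_i(x,Q)\,\hat\sigma_{\rm brane}(xs),$$

with $L<L_*$, and we hold $Q$ fixed at any value. Above threshold $L/\rho\le(L/L_*)^{1+m/2}$, so Eq. (11) applies to every parton. In the same range $\sqrt{xs}\le xs/M_*$. The momentum sum rule $\sum_i\int xf_i\,dx=1$ then gives

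$$\sigma(\nu N\to{\rm brane})\le\frac{4.65\,\pi s}{M_5^3M_*}\Big[1+O\big((L/L_*)^{1+m/2}\big)\Big]. \tag{21}$$

The correction is given explicitly by Eq. (10). Its expansion parameter is $1/256$ for $m=6$ and $L/L_*=0.25$. Since $M_*\ge M_5$, the leading term is at most

$$0.11\ \mu{\rm b}\ \Big(\frac{10\ {\rm TeV}}{M_5}\Big)^4\frac{E_\nu}{10^{11}\ {\rm GeV}} . \tag{22}$$

Colliders constrain the same parameter, because the modes (3) couple to matter with squared strength $8\pi k/M_5^3$. Kisselev [20] has derived a limit from LHC dielectron data which is independent of $k$ for $k\ll M_5$. His value of 6.35 TeV becomes $M_5>4^{1/3}\times6.35\approx10$ TeV in our normalization. Eq. (22) is then six orders of magnitude below 100 mb.

We next compare Eq. (20) with unitarity. Let $A_s(s,t)$ be the absorptive part of an elastic amplitude. Martin [16] showed that if $\int ds\,A_s(s,t)/s^3$ converges for $0<t<t_0$, then $\sigma_{\rm inel}\le(\pi/t_0)\ln^2s$ to leading order, on a set of energies of asymptotic density one. For KK graviton exchange $t_0=m_1^2$. Eq. (20) attains this bound, coefficient included.

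The agreement determines the full cross sections under two hypotheses. The first is that the elastic $S$-matrix element $S(\hat s,b)$ vanishes when a trapped surface forms. The second is the pointwise form of Martin's hypothesis,

$$\int d^2b\,I_0(b\sqrt t)\,(1-{\rm Re}\,S)=O(\hat s)\qquad\text{for each }0<t<m_1^2 .$$

It neglects the exchange of the radion and of light brane fields.

For any $\delta>0$, the region $b>(1+\delta)Y/\sqrt t$ then gives a vanishing contribution to $\hat\sigma_{\rm tot}=2\int d^2b\,(1-{\rm Re}\,S)$. In the ring between this region and the trapped disc we have $|S|\le1$. The area of the ring becomes an arbitrarily small fraction of the disc as $\delta\to0$ and $t\to m_1^2$. Hence

$$\hat\sigma_{\rm inel}\sim\frac{\pi}{m_1^2}\ln^2\hat s,\qquad\hat\sigma_{\rm tot}\sim\frac{2\pi}{m_1^2}\ln^2\hat s . \tag{23}$$

Under these hypotheses no later horizon, and no other inelastic process, can raise the coefficient in Eq. (20).

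Analyticity also limits the neutrino-nucleon cross section at finite energy, with no reference to partons or horizons. The idea is that of Goldberg and Weiler [8]. What we add is that the low energy side of the dispersion relation can be evaluated in closed form in these models.

Let $A(s)$ be the forward amplitude, averaged over nucleon spin and over $\nu$ and $\bar\nu$, with $s=2m_NE_\nu$. It is even in $s$, and ${\rm Im}\,A=s\,\sigma_{\nu N}$. We assume that it is analytic in the upper half plane and that $A/s^2\to0$ at infinity. Cauchy's theorem, in the arc form of Ref. [21], gives

$$\int_{s_1}^\infty\frac{ds}{s^2}\,\sigma_{\nu N}(s)=\frac12\int_0^\pi d\phi\,\frac{A(s_1e^{i\phi})}{(s_1e^{i\phi})^2}. \tag{24}$$

We choose $s_1=1\ {\rm TeV}^2\ll M_5^2$. On the arc, $A$ is then the Standard Model (SM) amplitude plus single KK exchange. The latter has no hadronic uncertainty, since the forward matrix element of the energy-momentum tensor is exactly $2P^\mu P^\nu$. Using Rayleigh's sum $\sum_nj_n^{-2}=1/8$ [17], we find

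$$A_{\rm KK}=\frac{8\pi s^2}{M_5^3}\sum_n\frac k{m_n^2}=\frac{\pi s^2}{M_5^3k}.$$

Subtracting the relation (24) for the SM, we obtain

$$\int_{s_1}^\infty\frac{ds}{s^2}\,\big[\sigma_{\nu N}-\sigma_{\rm SM}\big]=\frac{\pi^2}{2M_5^3k}. \tag{25}$$

Torus modes and other physics at the scale $M_*$ add contact terms of relative order $k/M_*$ or less. Double exchange is of relative order $ks_1/M_5^3$, up to a logarithm. Both are negligible.

As a check, the eikonal phase is $\lambda(b)s$ with $\int d^2b\,\lambda=\pi/(2M_5^3k)$. Since $\int_0^\infty ds\,2(1-\cos\lambda s)/s^2=\pi\lambda$, eikonal scattering reproduces the right side of Eq. (25) exactly.

In the Lykken-Randall model the sum $\sum_nk/(q^2+m_n^2)$ is replaced by $I_2(q/k)K_2(q/k)/k$. This tends to $1/4k$ as $q\to0$, so the right side of Eq. (25) is doubled. That model has no gap, and we do not claim Eq. (20) for it.

Suppose, as in the proposal of Ref. [5], that $\sigma_{\nu N}$ does not decrease above some $s_0>s_1$. The left side of Eq. (24) is then at least $\sigma_{\nu N}(s_0)/s_0$. The fit $\sigma_{\rm SM}\approx7.8\times10^{-36}(E_\nu/{\rm GeV})^{0.363}\ {\rm cm}^2$ [22], extended down to $s_1$, gives $3.8\ {\rm TeV}^{-4}$ for the SM integral. At $E_\nu=10^{11}$ GeV we have $s_0=1.88\times10^5\ {\rm TeV}^2$, and in the generalized RS model

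$$\sigma_{\nu N}(10^{11}\ {\rm GeV})\lesssim\Big[0.36\Big(\frac{10\ {\rm TeV}}{M_5}\Big)^3\frac{1\ {\rm GeV}}k+0.28\Big]\ {\rm mb}. \tag{26}$$

This limit includes every final state and depends on $m$ and $L$ only through $M_5$. It is 0.64 mb for $k=1$ GeV and $M_5=10$ TeV. It is still below 30 mb if the gap is lowered to 50 MeV, roughly the value needed to evade astrophysical constraints [23]. The region above 100 mb left open in Ref. [7] is therefore closed for these parameters.

In conclusion, we have derived the brane production cross section of the generalized RS model from the trapped surface criterion. It grows as $\sqrt{\hat s}/M_5^3$ while the horizon is larger than the torus and smaller than the curvature length. At higher energies it approaches $(\pi/m_1^2)\ln^2\hat s$, which saturates the inelastic Froissart-Martin bound. With present collider limits the logarithmic regime begins far above cosmic ray energies. For $m_1\gtrsim50$ MeV, neither brane production nor any other process in this model can sustain a neutrino-nucleon cross section of 100 mb from $10^{11}$ GeV upward.
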